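\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Koszul homology and bounds on the regularity of ideals]{Koszul homology and bounds on the Castelnuovo-Mumford regularity of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

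\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bounds of Caviglia and De Stefani on the Castelnuovo-Mumford regularity of homogeneous ideals. In dimension at most one, an induction on Koszul homology replaces linearly presented modules, the Buchsbaum-Rim complex and spectral sequences. The same facts about the Koszul complex then give the reduction step in higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a proper homogeneous ideal of $S=\kk[x_1,\ldots,x_n]$ whose generators have degree at most $D\geq 1$. The estimate $\reg(I)\leq (2D)^{2^{n-2}}$ for its Castelnuovo-Mumford regularity goes back to Galligo and Giusti in characteristic zero, and was established over every field by Caviglia and Sbarra (see \cite{CS} for the history). The examples of Mayr and Meyer \cite{MM} rule out any general bound that is less than doubly exponential.

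Caviglia and De Stefani \cite[Theorem A]{CD} found the following finer estimate. The purpose of this note is to prove it more simply.

\begin{theoremx}[Theorems \ref{THM dim one} and \ref{THM dim two}]\label{THMX A}
Assume that $\kk$ is infinite. Suppose that $R=S/I$ has dimension $d$ and multiplicity $\e(R)$, put $h=n-d$, and fix linear forms $y_1,\ldots,y_d$ which are a system of parameters of $R$.
\begin{enumerate}
\item If $d\leq 1$ and $c=\dim_\kk R_D$, then $\reg(R)\leq D+c-1$.
\item If $d\geq 2$ and $c=\dim_\kk \big(R/(y_1,\ldots,y_{d-1})\big)_D$, then
\[
\reg(R)\leq \left[(D+c-1)\big(D^h-\e(R)+1\big)\right]^{2^{d-2}}.
\]
\end{enumerate}
\end{theoremx}

In \cite{CD}, part (1) is obtained by showing that the truncation $R_{\geq D}$ is linearly presented, and then applying a theorem of Chardin, Fall and Nagel \cite[Theorem 2.1]{CFN}. The proof of that theorem compares the two spectral sequences for the local cohomology of a Buchsbaum-Rim complex. Part (2) requires in addition a product formula from the proof of \cite[Theorem 2.4]{CS}, which rests on the Bayer-Stillman criterion. We need none of these results.

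Our starting point is the case $d=0$, due to Bruns, Conca and R\"omer \cite[Proposition 3.2, Theorem 3.9 and Remark 3.10(b)]{BCR}, who were generalizing a vanishing theorem of Green (see \cite[Theorem 2]{Green}). They adjoin forms of degree $D$ to $I$ one at a time, and keep track of all the Koszul homology modules. The main observation of this note is that their induction does not need $I$ to be zero-dimensional. If $d=1$, we let the first adjoined form be a parameter. Multiplication by it on a Koszul homology module then has kernel and cokernel of finite length, and these control the regularity of the module. So one argument handles $d=0$ and $d=1$ together.

For $d\geq 2$ we keep the known strategy of cutting by hyperplanes. The two inequalities in Lemma \ref{Lemma section} are essentially those of \cite{CS}, and their iteration by repeated squaring follows \cite[Lemma 3.2]{CFN} and \cite{CD}. Here the first of them is read off from the Koszul sequences already used for part (1). As a result, the whole proof relies only on textbook properties of regularity and of the Koszul complex. It also recovers the refined form of part (2) in \cite[Theorem 2.10]{CD} (see Remark \ref{Remark Phi}).

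\section{Upper bounds on the regularity via Koszul homology}

We keep the notation of the introduction, with $\kk$ infinite, and set $\m=(x_1,\ldots,x_n)$. Modules are graded and finitely generated. The symbols $\HF$, $\HS$ and $\ell$ stand for Hilbert function, Hilbert series and length. Recall that $\reg(M)=\sup\{i+j\mid H^i_\m(M)_j\neq 0\}$, so that the regularity of a module of finite length is its top degree. We use freely that $M$ is generated in degree at most $\reg(M)$, and that $\reg(M')\leq\max\{\reg(M),\reg(M/M')+1\}$ for a submodule $M'\subseteq M$ (see \cite[Section 20.5]{Eis}). The next fact is also well known.

\begin{lemma}\label{Lemma standard}
If $g$ is a form of degree $\delta\geq 1$ and $0:_M g$ has finite length, then
\[
\reg(M)\leq \max\{\reg(0:_M g),\ \reg(M/gM)\}.
\]
\end{lemma}
\begin{proof}
Assume $M\neq 0$, and write $\reg(M)=i+j$ with $H^i_\m(M)_j\neq 0$. Then $H^i_\m(M)_{j+\delta}=0$. If $i=0$, it follows that $(0:_Mg)_j\neq 0$. If $i>0$, then $H^i_\m(gM)\cong H^i_\m(M)(-\delta)$, because $0:_Mg$ has finite length. Hence $H^{i-1}_\m(M/gM)_{j+\delta}$ surjects onto $H^i_\m(M)_j$, and $\reg(M/gM)\geq i-1+j+\delta\geq i+j$.
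\end{proof}

Let $\f$ be a finite sequence of forms, of degrees between $1$ and $D$, which generates $I$. We denote the free modules, cycles, boundaries and homology of its Koszul complex by $K_p$, $Z_p$, $B_p$ and $H_p$, and display $\f$ when necessary. Thus $Z_0=S$, $H_0=S/I$, $IH_p=0$ and $\reg(K_p)\leq pD$. Since $K_{p+1}/Z_{p+1}\cong B_p$ and $Z_p/B_p=H_p$, we have
\begin{equation}\label{eq cycles}
\reg(Z_{p+1})\leq \max\{(p+1)D,\ \reg(Z_p)+1,\ \reg(H_p)+2\}.
\end{equation}
If $g$ is a form of degree $\delta$, the long exact sequence of Koszul homology \cite[Corollary 1.6.13]{BH} gives an injection and a surjection
\begin{equation}\label{eq Koszul}
H_p(\f)/gH_p(\f)\hookrightarrow H_p(\f,g),
\qquad
H_{p+1}(\f,g)\twoheadrightarrow \big(0:_{H_p(\f)}g\big)(-\delta).
\end{equation}

The case $p=0$ of the following result is Theorem \ref{THMX A}(1).

\begin{theorem}\label{THM dim one}
Suppose that $\dim(S/I)\leq 1$, and put $c=\HF(S/I;D)$. For every $p\geq 0$,
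\[
\reg(H_p(\f))\leq p(D+1)+D+c-1.
\]
\end{theorem}
\begin{proof}
We use induction on $c$, for all $\f$ and $p$ at once. If $c=0$, then $\m^D\subseteq I$ annihilates $H_p$. As $H_p$ is generated in degree at most $\reg(Z_p)$, we get $\reg(H_p)\leq \reg(Z_p)+D-1$. Now (\ref{eq cycles}) yields $\reg(Z_{p+1})\leq\max\{(p+1)D,\reg(Z_p)+D+1\}$. Starting from $\reg(Z_0)=0$, we find that $\reg(Z_p)\leq p(D+1)$, and the claim follows.

If $c>0$, choose $g\in S_D\smallsetminus I$ such that $S/(I+(g))$ is Artinian. In dimension zero any $g\in S_D\smallsetminus I$ will do, and in dimension one we take the $D$-th power of a linear parameter. The modules $H_i(\f,g)$ have finite length, and $\HF(S/(I+(g));D)=c-1$. Put $M=H_p(\f)$. By (\ref{eq Koszul}) both $0:_Mg$ and $M/gM$ have finite length, and by induction
\begin{align*}
\reg(0:_Mg)&\leq \reg(H_{p+1}(\f,g))-D\leq p(D+1)+D+c-1,\\
\reg(M/gM)&\leq \reg(H_p(\f,g))\leq p(D+1)+D+c-2.
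\end{align*}
Lemma \ref{Lemma standard} finishes the proof.
\end{proof}

For $\dim(S/I)=0$, the statement and the induction above are those of \cite[Theorem 3.9]{BCR}. Bounds of a different kind for Koszul cycles and homology in dimension one can be found in \cite[Theorem 3.5]{BCR} and \cite{LN}.

We turn to higher dimension. A linear form $y$ is \emph{filter regular} on $R=S/I$ if $\ell(0:_Ry)<\infty$, or equivalently if $y$ avoids the non-maximal associated primes of $R$. A sequence of linear forms is filter regular if each of its terms is filter regular modulo the previous ones.

\begin{lemma}\label{Lemma section}
Suppose that $\dim(R)\geq 2$, and let $y,z$ be a filter regular sequence of linear forms on $R$. Put $\ov R=R/yR$ and $r=\max\{D,\reg(\ov R)\}$. Then
\[
\reg(R)\leq r+\ell(0:_Ry)\qquad\text{and}\qquad \ell(0:_Ry)\leq r\cdot\ell(0:_{\ov R}z).
\]
\end{lemma}
\begin{proof}
Let $N=0:_Ry$. By (\ref{eq Koszul}), $N(-1)$ is a quotient of $Z_1(\f,y)$, and by (\ref{eq cycles}) we have $\reg(Z_1(\f,y))\leq r+2$. So $N$ is generated in degree at most $r+1$. If $N_j\neq 0$ for some $j>r$, then $N_{r+1},\ldots,N_j$ are therefore all non-zero. Hence $\reg(N)\leq r+\ell(N)$, and Lemma \ref{Lemma standard} gives the first inequality.

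Let $L=H^0_\m(R)$ and $\ov L=H^0_\m(\ov R)$. Since $y$ is a non-zero divisor on $R/L$, the module $L/yL$ embeds in $\ov L$. The kernel and cokernel of $y$ on $L$ have the same length, so $\ell(N)=\ell(L/yL)\leq\ell(\ov L)$. As $\dim(\ov R)>0$, the module $\ov L$ lives in degrees $1,\ldots,r$. Thus $z^r\ov L=0$, and $\ell(\ov L)\leq r\cdot\ell(0:_{\ov R}z)$.
\end{proof}

We can now prove Theorem \ref{THMX A}(2).

\begin{theorem}\label{THM dim two}
Suppose that $R=S/I$ has dimension $d\geq 2$, and let $y_1,\ldots,y_d$ be a linear system of parameters. Put $R^{(i)}=R/(y_1,\ldots,y_i)$, $c=\HF(R^{(d-1)};D)$, $\lambda=\ell(R^{(d)})$ and $h=n-d$. Then $\lambda\leq D^h$, and
\[
\reg(R)\leq\left[(D+c-1)\big(\lambda-\e(R)+1\big)\right]^{2^{d-2}}.
\]
\end{theorem}
\begin{proof}
Write $R^{(d)}=S'/I'$, with $S'$ a polynomial ring in $h$ variables. The ideal $I'$ is zero-dimensional and generated in degree at most $D$, so it contains an ideal $J$ generated by a regular sequence of $h$ forms of degree $D$. Hence $\lambda\leq\ell(S'/J)=D^h$.

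Next we reduce to a filter regular sequence. Consider the tuples $(z_1,\ldots,z_d)\in (S_1)^d$ such that $\HF(R/(z_1,\ldots,z_i);j)\leq\HF(R^{(i)};j)$ for all $i\leq d$ and $j\leq D+\lambda$. These rank conditions define a Zariski open set containing $(y_1,\ldots,y_d)$. Since $R^{(d)}$ vanishes in degree $\lambda$, each such tuple is a system of parameters whose values of $c$ and $\lambda$ are no larger than the given ones. As $\kk$ is infinite, we can move $y_1,\ldots,y_d$ in turn, without leaving this open set, so that each $y_i$ avoids the non-maximal associated primes of $R^{(i-1)}$. We may thus assume that the sequence is filter regular.

For $0\leq i\leq d-1$, let
\[
N_i=0:_{R^{(i)}}y_{i+1},\qquad r_i=\max\{D,\reg(R^{(i)})\},\qquad b_i=r_i\big(\ell(N_i)+1\big).
\]
Each $R^{(i)}$ has dimension $d-i$ and is defined by forms of degree at most $D$. For $i\leq d-2$, Lemma \ref{Lemma section} gives $r_i\leq r_{i+1}+\ell(N_i)$ and $\ell(N_i)\leq r_{i+1}\ell(N_{i+1})$. So both $r_i$ and $\ell(N_i)+1$ are at most $b_{i+1}$. It follows that $b_i\leq b_{i+1}^2$, and
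\[
\reg(R)\leq r_0\leq b_1\leq b_{d-1}^{\,2^{d-2}}.
\]

It remains to bound $b_{d-1}$. Since $\dim(R^{(d-1)})=1$ we have $c\geq 1$, and Theorem \ref{THM dim one} gives $r_{d-1}\leq D+c-1$. The identities $(1-t)\HS(R^{(i)})=\HS(R^{(i+1)})-t\HS(N_i)$ combine to
\[
(1-t)^d\HS(R)=\HS(R^{(d)})-t\sum_{i=0}^{d-1}(1-t)^{d-1-i}\HS(N_i).
\]
At $t=1$ this reads $\e(R)=\lambda-\ell(N_{d-1})$. Therefore $b_{d-1}\leq (D+c-1)(\lambda-\e(R)+1)$.
\end{proof}

\begin{remark}\label{Remark Phi}
Let $c'=\HF(R^{(d)};D)$. As in \cite[Lemma 2.8]{CD}, counting the part of degree $D$ of $I'/J$ in the first paragraph of the proof gives
\[
\lambda\leq D^h-\binom{D+h-1}{D}+c'+h.
\]
Substituting this for $\lambda$ in Theorem \ref{THM dim two} yields \cite[Theorem 2.10]{CD}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{THM dim one} gives more when $c$ is large. Suppose that $\dim(S/I)\leq 1$ and $\m^D\subseteq I+(z_1,\ldots,z_q)$ for linear forms $z_i$. If $q>0$, after taking general linear combinations we may assume that $S/(I+(z_1))$ is Artinian. Adjoin $z_1,\ldots,z_q$ in place of the forms $g$. By (\ref{eq Koszul}) with $\delta=1$, each step raises the bound by $D$ instead of $1$, so
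\[
\reg(S/I)\leq (q+1)D-1.
\]
The Eakin-Sathaye theorem \cite{ES} (see also \cite{Cav}) says that such linear forms exist whenever $c<\binom{D+q}{q}$. For fixed $D$, the resulting bound has order $c^{1/D}$ rather than $c$.
\end{remark}

\end{document}
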